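\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{repmain}{Theorem~\ref{thm:main}}
\newtheorem*{repequiv}{Theorem~\ref{thm:equiv}}
\newtheorem*{repfibered}{Theorem~\ref{thm:fibered}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Bl}{\mathcal{B}\ell}
\newcommand{\bdry}{\partial}

\begin{document}
\title{Satellite operators of infinite rank and the solvable filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

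\begin{abstract}
Hedden and Pinz\'on-Caicedo conjectured that a satellite operator on the knot concordance group is either constant or has an image which generates a subgroup of infinite rank. For winding number zero, the known cases assume some specific property of the pattern. We prove the conjecture for every pattern after dividing the concordance group by the intersection of a rational version of the solvable filtration of Cochran-Orr-Teichner. A counterexample, in either category, would therefore have to be constant modulo every term of this filtration. Along the way we characterize the operators which are constant modulo a given term, by the depth of the axis in the rational derived series of a solution. Finally we prove the topological form of the conjecture outright for all operators which send the unknot to a trefoil or to the figure-eight knot.
\end{abstract}

\maketitle

\section{Introduction}

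Much of what is known about the knot concordance group was discovered using satellite knots. A knot $R$ together with an unknot $\eta$ in its complement determines a \emph{satellite operator} $P=R_\eta$. The knot $P(K)$ is obtained by tying into $K$ all strands of $R$ which pass through a disk bounded by $\eta$. We call $\eta$ the \emph{axis} and its linking number with $R$ the \emph{winding number}. Each such operator induces a self-map of the smooth concordance group and of the topological concordance group $\C$. These maps are rarely homomorphisms, so it is not clear that one which takes two values must take many. The following conjecture predicts that it does. Say that $P$ has \emph{infinite rank} if its image generates a subgroup of infinite rank.

\begin{conjecture}[Hedden--Pinz\'on-Caicedo \cite{HPC}]\label{conj}
Every non-constant satellite operator has infinite rank.
\end{conjecture}

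The conjecture was posed for smooth concordance, and it has been studied in both categories. For nonzero winding number it follows from a computation of Levine-Tristram signatures \cite{HPC}. For winding number zero there are two groups of results. In the smooth category, Hedden-Kirk \cite{HK} treat the Whitehead double, Hedden and Pinz\'on-Caicedo \cite{HPC} treat patterns for which a linking number in the double branched cover is nonzero, and Dai-Hedden-Mallick-Stoffregen \cite{DHMS} obtain further families from Heegaard Floer homology. In the topological category, Cochran-Harvey-Leidy \cite{CHL09,CHL11} treat large families of doubling operators. The most general topological result that we know is due to Cha-Kim \cite{CK}: if the Blanchfield form of $R$ satisfies $\Bl_R(\eta,\eta)\neq0$, then $P$ and all of its iterates have infinite rank. For axes which vanish in the Alexander module, Cochran-Teichner \cite{CT} and Cochran-Kim \cite{CoK} construct special examples along which the satellite operation changes the concordance class.

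Each of these results starts from a particular feature of the pattern. In this paper we start from the hypothesis of the conjecture, that $P$ is not constant, and we assume only that this is visible somewhere in the solvable filtration $\{\F_n\}$ of Cochran-Orr-Teichner \cite{COT03}. We use the variant
$$\dots\subseteq \R_2\subseteq \R_1\subseteq \R_0=\C,\qquad \R_\omega=\bigcap_n\R_n,$$
in which the derived series is replaced by the rational derived series and the spin condition is dropped (Definition~\ref{defn:solution}). It satisfies $\F_n\subseteq\R_n$. Our main result is that Conjecture~\ref{conj} is true in $\C/\R_\omega$.

\begin{theorem}\label{thm:main}
Let $P$ be any satellite operator. If the map $\C\to\C/\R_\omega$ induced by $P$ is not constant, then its image generates a subgroup of infinite rank. In particular, $P$ has infinite rank on both the smooth and the topological concordance groups. The same holds for the restriction of $P$ to $\F_k$, for every $k$.
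\end{theorem}

This falls short of Conjecture~\ref{conj} itself. The theorem is silent about operators which are constant modulo $\R_\omega$, and in the smooth category these include the Whitehead double. In the topological category, it shows that a counterexample would produce a knot in $\R_\omega$ which is not topologically slice. We know of no such knot.

Our starting point is an argument of Davis-Harvey-Park \cite[Section 7]{DHP}. They regard a two component link $R\cup\eta$ as an operator. If $\eta$ lies deep in the derived series of some solution for $R$, then the operator must raise solvability, while a nonzero Blanchfield pairing prevents it from doing so. They use this tension to show that certain links are not concordant to boundary links. We show that the depth of the axis in solutions is the \emph{only} thing that decides whether an operator is constant modulo $\R_n$. Let $T_s$ denote the connected sum of $s$ right handed trefoils, and let $U$ be the unknot.

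\begin{theorem}\label{thm:equiv}
For any satellite operator $P=R_\eta$ and any $n\ge1$, the following are equivalent:
\begin{enumerate}[font=\upshape]
\item $P$ is not constant modulo $\R_n$;
\item for every knot $K'$ and every weak $n$-solution $W$ for $R\#K'$, the axis $\eta$ does not lie in the $n$-th rational derived subgroup of $\pi_1(W)$;
\item for all sufficiently large $s$, the knot $P(T_s)\#-P(U)$ has infinite order in $\C/\R_n$.
\end{enumerate}
\end{theorem}

Here is an outline of the proofs. If the axis lies deep in even one solution, then we can glue to that solution a 4-manifold for any companion, and $P$ is constant. If it never does, then we compare the signature of the companion with a universal bound on $\rho$-invariants, as in \cite{CT}. The new difficulty is that a solution for a multiple of $P(T_s)\#-P(U)$ contains many copies of the axis. They may lie at different depths, about which the hypothesis tells us nothing, and the shallow ones contribute $\rho$-invariants that we cannot compute. We get around this by counting the copies at each depth in turn, using the linear bound of Cha \cite{Cha}. This proves Theorem~\ref{thm:equiv}. To pass from infinite order to infinite rank we compose $P$ with iterates of a doubling operator whose axis has nonzero Blanchfield self-pairing. This yields elements of infinite order at widely separated levels of the filtration, and such elements are linearly independent.

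Condition (2) of Theorem~\ref{thm:equiv} holds with $n=2$ when $\Bl_R(\eta,\eta)\ne0$, by Corollary~\ref{cor:Bl}. Together with Proposition~\ref{prop:compose} this recovers the infinite rank theorem of \cite{CK} quoted above. (Under their hypothesis Cha and Kim prove more, for instance that $P$ is not a homomorphism.) The condition can also be verified for axes which lie arbitrarily deep in the derived series of the knot group. For the genus one fibered knots we can decide it for every axis, and so remove the filtration from the statement altogether.

\begin{theorem}\label{thm:fibered}
Let $P=R_\eta$, where $R$ is a trefoil or the figure-eight knot. If $\eta$ is nullhomotopic in the exterior of $R$, then $P$ is constant on $\C$. Otherwise $P$ has infinite rank. In particular, the topological form of Conjecture~\ref{conj} holds for all such $P$.
\end{theorem}

The first assertion is a theorem of Cochran-Friedl-Teichner \cite{CFT}. Our contribution is the second.

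\subsection*{Notation and conventions}
Manifolds are compact and oriented, 4-manifolds are topological, and surfaces in them are locally flat. The exterior of a knot $K$ is $X_K$, its $0$-surgery is $M_K$, and its meridian is $\mu_K$. The exterior of $R_\eta(K)$ is obtained from $X_R$ by replacing a tubular neighborhood of $\eta$ with $X_K$, so that $\mu_K$ is identified with the longitude of $\eta$. Thus $X_K\subseteq X_{P(K)}\subseteq M_{P(K)\#K'}$ for every knot $K'$. When $K=U$, the curve $\mu_K$ is the axis. A further satellite operation along $\mu_K$ with companion $J$ changes $P(K)$ to $P(K\#J)$.

\subsection*{Organization}
In Section~\ref{sect:filtration} we define the filtration and show that an operator whose axis lies deep in some solution is constant. Section~\ref{sect:Bl} explains how equivariant linking numbers bound the depth of a curve in a solution. We prove Theorem~\ref{thm:equiv} in Section~\ref{sect:order}, Theorem~\ref{thm:main} in Section~\ref{sect:rank}, and Theorem~\ref{thm:fibered} in Section~\ref{sect:fibered}.

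\section{The solvable filtration and satellite operators}\label{sect:filtration}

The \emph{rational derived series} of a group $G$ is defined by $G^{(0)}_r=G$ and
$$G^{(n+1)}_r=\ker\left(G^{(n)}_r\to H_1(G^{(n)}_r;\Q)\right).$$
Any homomorphism $G\to H$ sends $G_r^{(n)}$ into $H_r^{(n)}$. The successive quotients are torsion-free abelian, so $G/G^{(n)}_r$ is poly-(torsion-free abelian), or PTFA. If $\Gamma$ is PTFA, then $\Q\Gamma$ is an Ore domain \cite[Proposition 2.5]{COT03}.

\begin{definition}\label{defn:solution}
Let $n\ge0$. A \emph{weak $n$-solution} for a knot $K$ is a connected 4-manifold $W$ with boundary $M_K$ such that:
\begin{enumerate}
\item $H_1(M_K)\to H_1(W)$ is an isomorphism;
\item $H_2(W)$ has a basis represented by closed connected surfaces $A_1,B_1,\dots,A_k,B_k$, which are disjoint except that $A_i$ meets $B_i$ transversely in one point, and each $A_i$ has trivial normal bundle;
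\item the images of $\pi_1(A_i)$ and $\pi_1(B_i)$ lie in $\pi_1(W)^{(n)}_r$.
\end{enumerate}
Let $\R_n$ be the set of knots which have a weak $n$-solution.
\end{definition}

This differs from the usual definition of an $n$-solution in two ways. We use the rational derived series, as is done for general commutator series in \cite{CHL11}, and we allow $B_i$ to have any normal bundle. A weak $(n+1)$-solution is a weak $n$-solution, and the exterior of a slice disk is a weak $n$-solution for every $n$. Attaching a homology cobordism to the boundary of a weak $n$-solution gives another, so membership in $\R_n$ depends only on the concordance class.

\begin{lemma}\label{lem:zero}
Every knot has a weak $0$-solution.
\end{lemma}

\begin{proof}
Any knot $J$ can be unknotted by crossing changes. Hence $M_J$ bounds a 4-manifold obtained from $S^1\times B^3$ by attaching 2-handles along nullhomologous curves whose linking matrix is diagonal with entries $\pm1$. Take the connected sum with copies of $\pm\mathbb{CP}^2$ to make the signature zero. The intersection form is then a sum of copies of $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. Represent a corresponding basis by surfaces, and remove cancelling intersection points by adding tubes.
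\end{proof}

The next result is \cite[Proposition 6.1]{DHP}, adapted to Definition~\ref{defn:solution}. Versions of it go back to \cite{COT04}.

\begin{proposition}\label{prop:glue}
Let $W$ be a weak $n$-solution for $K$, and let $\eta$ be an axis for $K$ which lies in $\pi_1(W)^{(j)}_r$. If $J\in\R_k$, then $K_\eta(J)$ has a weak $\min(n,j+k)$-solution $Z$ with $\mu_J\in\pi_1(Z)^{(j)}_r$.
\end{proposition}

\begin{proof}
Let $V$ be a weak $k$-solution for $J$. Form $Z$ from $W$ and $V$ by identifying a tubular neighborhood of $\eta$ in $M_K$ with the surgery solid torus of $M_J$, so that the longitude of $\eta$ goes to $\mu_J$. Then $\bdry Z=M_{K_\eta(J)}$. Since $\mu_J$ freely generates $H_1(V)$, the Mayer-Vietoris sequence gives $H_1(Z)\cong H_1(W)$ and $H_2(Z)\cong H_2(W)\oplus H_2(V)$.

Write $\pi=\pi_1(Z)$, so that $\mu_J\in\pi^{(j)}_r$. Suppose that $\pi_1(V)$ maps into $\pi_r^{(i)}$ for some $i<j$. The map $\pi_1(V)\to\pi^{(i)}_r/\pi^{(i+1)}_r$ factors through $H_1(V)$ and kills $\mu_J$, so it is trivial. By induction $\pi_1(V)$ maps into $\pi^{(j)}_r$, and hence $\pi_1(V)^{(k)}_r$ maps into $\pi^{(j+k)}_r$. The surfaces of $W$ and of $V$ together therefore satisfy Definition~\ref{defn:solution}.
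\end{proof}

Taking $\eta=\mu_K$ and $j=0$ shows that $\R_n$ is closed under connected sum. Reversing the orientation of $W$ shows that it is closed under inverses. Thus $\R_n$ is a subgroup of $\C$.

\begin{definition}
A satellite operator $P$ is \emph{$n$-essential} if $\mu_K\notin\pi_1(W)^{(n)}_r$ whenever $K$ and $K'$ are knots and $W$ is a weak $n$-solution for $P(K)\#K'$.
\end{definition}

\begin{proposition}\label{prop:constant}
Suppose that $P$ is not $n$-essential. Then there is a knot $K'$ such that, for every knot $K$, the knot $P(K)\#K'$ has a weak $n$-solution $Z$ with $\mu_K\in\pi_1(Z)^{(n)}_r$. In particular, $P$ is constant modulo $\R_n$.
\end{proposition}

\begin{proof}
By assumption some knot $P(K_0)\#K'$ has a weak $n$-solution $W$ with $\mu_{K_0}\in\pi_1(W)^{(n)}_r$. Given $K$, put $J=-K_0\#K$ and $K_1=K_0\#J$. By Lemma~\ref{lem:zero} and Proposition~\ref{prop:glue}, applied to the axis $\mu_{K_0}$, the knot $P(K_1)\#K'$ has a weak $n$-solution $Z_1$ with $\mu_{K_1}\in\pi_1(Z_1)^{(n)}_r$.

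Now $K_1$ is concordant to $K$. In $M_{P(K_1)\#K'}\times[0,1]$, replace $X_{K_1}\times[0,1]$ by the exterior of a concordance. The result is a homology cobordism to $M_{P(K)\#K'}$ in which $\mu_{K_1}$ is freely homotopic to $\mu_K$. Attach it to $Z_1$ to obtain $Z$. Finally, we have shown that $P(K)$ equals $-K'$ in $\C/\R_n$ for every $K$.
\end{proof}

In particular, to prove that $P$ is $n$-essential it is enough to consider $K=U$. That is, $P$ is $n$-essential if and only if condition (2) of Theorem~\ref{thm:equiv} holds.

\section{The Blanchfield form and the depth of a curve in a solution}\label{sect:Bl}

The results of this section are chain level forms of the fact that the kernel of a higher order Alexander module in a solution is isotropic; see \cite[Theorem 4.4]{COT03} and \cite[Section 6]{CHL09}. We include proofs, since our definition of a solution is weaker than the one used there.

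Let $W$ be a weak $n$-solution with boundary $M$, and put $\pi=\pi_1(W)$. Fix $j$ with $1\le j\le n$. Let $\Gamma=\pi/\pi^{(j)}_r$, let $\K$ be the skew field of fractions of $\Q\Gamma$, and let $\widetilde W$ and $\widetilde M$ be the $\Gamma$-covers. Rational chains in these covers form left $\Q\Gamma$-modules. For chains $x$ and $y$ of complementary dimensions we write
$$x\cdot y=\sum_{g\in\Gamma}\langle x,gy\rangle\, g\in\Q\Gamma,$$
where $\langle\ ,\ \rangle$ is the ordinary intersection number. This is $\Q\Gamma$-linear in $x$. The surfaces $A_i$ and $B_i$ lift to $\widetilde W$. For suitable lifts and orientations, their intersection matrix is a sum of blocks
\begin{equation}\label{eqn:blocks}
\begin{pmatrix}0&1\\1&e_i\end{pmatrix},\qquad e_i\in\Z.
\end{equation}

\begin{lemma}\label{lem:basis}
The lifts of the $A_i$ and $B_i$ form a basis of $H_2(W;\K)$.
\end{lemma}

\begin{proof}
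They are independent because the matrices \eqref{eqn:blocks} are invertible, so it suffices to compute the rank. For a finite connected complex $Y$ with a nontrivial homomorphism from $\pi_1(Y)$ to a PTFA group, $H_0(Y;\K)=0$ and $H_1(Y;\K)$ has rank at most $b_1(Y)-1$ \cite[Propositions 2.9 and 2.11]{COT03}. This applies to $W$ and to $M$, since $j\geq1$. By duality $H_*(M;\K)=0$, and then $H_i(W;\K)=0$ for all $i\ne2$. So $H_2(W;\K)$ has rank $\chi(W)$. Since $b_1(W)=1$ and $b_3(W)=\dim H^1(W,M;\Q)=0$, we have $\chi(W)=b_2(W)$.
\end{proof}

\begin{proposition}\label{prop:integral}
Let $\gamma$ and $\gamma'$ be disjoint loops in $M$ which lie in $\pi^{(j+1)}_r$, and use the same letters for lifts to $\widetilde M$. If $b$ is a 2-chain in $\widetilde M$ with $\bdry b=f\gamma$ for some $f\in\Q\Gamma$, then $b\cdot\gamma'\in f\,\Q\Gamma$.
\end{proposition}

\begin{proof}
We have $H_1(\widetilde W;\Q)=(\pi^{(j)}_r/\pi^{(j+1)}_r)\otimes\Q$, so $\gamma$ and $\gamma'$ bound rational 2-chains $c$ and $c'$ in $\widetilde W$. The matrices \eqref{eqn:blocks} are invertible over $\Z$. After adding to $c$ a $\Q\Gamma$-linear combination of the lifted surfaces, we may therefore assume that $c\cdot A_i=c\cdot B_i=0$ for all $i$.

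The cycle $z=fc-b$ then pairs trivially with every $A_i$ and $B_i$. By Lemma~\ref{lem:basis} it vanishes in $H_2(W;\K)$, so some nonzero element of $\Q\Gamma$ annihilates it in $H_2(\widetilde W;\Q)$. As $\Q\Gamma$ is a domain, $z\cdot c'=0$. Pushing $b$ into a collar of the boundary shows that $z\cdot c'=f\,(c\cdot c')\pm b\cdot\gamma'$, and the result follows.
\end{proof}

For a knot $C$ and a nullhomologous curve $\gamma\subseteq X_C$, the self-pairing $\Bl_C(\gamma,\gamma)\in\Q(t)/\Q[t^{\pm1}]$ is computed as follows. Let $\gamma'$ be a parallel copy of $\gamma$, and let $\Delta$ be the Alexander polynomial. Choose a chain $b$ in the infinite cyclic cover of $X_C$ with $\bdry b=\Delta(t)\gamma$. Then $\Bl_C(\gamma,\gamma)=(b\cdot\gamma')/\Delta(t)$, up to conventions which do not affect whether it vanishes. The Blanchfield form is nonsingular on the rational Alexander module, so any generator of that module has nonzero self-pairing, provided that the module is nonzero.

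\begin{corollary}\label{cor:Bl}
Suppose that $M$ contains a knot exterior $X_C$, and that $\mu_C$ lies in $\pi^{(j-1)}_r$ but not in $\pi^{(j)}_r$, where $1\le j\le n$. If $\gamma$ is a nullhomologous curve in $X_C$ with $\Bl_C(\gamma,\gamma)\ne0$, then $\gamma\notin\pi^{(j+1)}_r$.
\end{corollary}

\begin{proof}
The group $\pi_1(X_C)$ is normally generated by $\mu_C$, so its image in $\Gamma$ lies in the torsion-free abelian group $\pi^{(j-1)}_r/\pi^{(j)}_r$. The image is thus infinite cyclic, generated by $t=\mu_C$, and $\widetilde M$ contains a copy of the infinite cyclic cover of $X_C$. Choose $b$ and $\gamma'$ as above in this copy. If $\gamma\in\pi^{(j+1)}_r$, then Proposition~\ref{prop:integral} gives $b\cdot\gamma'=\Delta(t)y$ for some $y\in\Q\Gamma$. The projection $\Q\Gamma\to\Q[t^{\pm1}]$ which discards all group elements outside $\langle t\rangle$ is left $\Q[t^{\pm1}]$-linear. Applying it, we find that $\Delta(t)$ divides $b\cdot\gamma'$ in $\Q[t^{\pm1}]$. Hence $\Bl_C(\gamma,\gamma)=0$, a contradiction.
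\end{proof}

\section{Signatures and elements of infinite order: The proof of Theorem~\ref{thm:equiv}}\label{sect:order}

Let $\rho(M,\phi)$ denote the von Neumann $\rho$-invariant of a closed 3-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\Gamma$. Let $\rho_0(J)$ denote the average over the unit circle of the Levine-Tristram signature function of $J$. Note that $|\rho_0(T_s)|=4s/3$. We use three facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{fact:vanish} If $W$ is a weak $n$-solution for $K$ and $\phi$ is the map to $\pi_1(W)/\pi_1(W)^{(j)}_r$ with $1\le j\le n$, then $\rho(M_K,\phi)=0$. Indeed, $\rho(M_K,\phi)$ is the $L^2$-signature of the intersection form on $H_2(W;\K)$ minus the ordinary signature of $W$ \cite[Section 5]{COT03}. Both vanish, by Lemma~\ref{lem:basis} and \eqref{eqn:blocks}.

\item\label{fact:add} Let $\phi\colon\pi_1(M_{K_\eta(J)})\to\Gamma$ be a homomorphism to a PTFA group whose restriction to $\pi_1(X_J)$ has abelian image. Then $\phi$ induces $\phi'\colon\pi_1(M_K)\to\Gamma$, which agrees with $\phi$ outside a neighborhood of $\eta$, and
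$$\rho(M_{K_\eta(J)},\phi)=\rho(M_K,\phi')+\epsilon\,\rho_0(J).$$
Here $\epsilon=0$ if $\phi(\mu_J)$ is trivial and $\epsilon=1$ otherwise. See \cite[Proposition 3.2]{COT04} and \cite[Lemma 2.3]{CHL09}.

\item\label{fact:Cha} There is a universal constant $N$ such that $|\rho(M_K,\phi)|\le N\,c(K)$ for every knot $K$ and every homomorphism $\phi$, where $c(K)$ is the crossing number \cite[Theorem 1.9]{Cha}.
\end{enumerate}

\begin{proposition}\label{prop:order}
If $P$ is $n$-essential, then $P(T_s)\#-P(U)$ has infinite order in $\C/\R_n$ for all sufficiently large $s$.
\end{proposition}

\begin{proof}
Fix a diagram of the pattern. Tying a trefoil into the strands which pass through the axis adds a fixed number of crossings. So there are positive constants $c_0$ and $c_1$, depending only on $P$, such that
$$c(P(T_s)\#-P(U))\le c_0+c_1s\qquad\text{for all }s\ge0.$$
We prove the proposition for $s>nNc_0(1+Nc_1)^n$.

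Suppose that $a\geq1$ and that the connected sum $K$ of $a$ copies of $P(T_s)\#-P(U)$ has a weak $n$-solution $W$. Put $\pi=\pi_1(W)$, and let $\mu_1,\dots,\mu_a$ be the meridians of the $a$ copies of $T_s$. For each $i$, the knot $K$ has the form $P(T_s)\#K'$ with $\mu_i$ as the meridian of the companion. Since $P$ is $n$-essential, $\mu_i\notin\pi^{(n)}_r$. Hence there is a unique $m(i)\in\{1,\dots,n\}$ such that $\mu_i$ lies in $\pi_r^{(m(i)-1)}$ but not in $\pi_r^{(m(i))}$. Let $S_m$ be the number of $i$ with $m(i)\le m$, so that $S_0=0$ and $S_n=a$.

Fix $m\in\{1,\dots,n\}$, and let $\phi\colon\pi_1(M_K)\to\pi/\pi^{(m)}_r$ be the natural map. If $m(i)\ge m$, then the group of the $i$-th copy of $T_s$ is normally generated by an element of $\pi^{(m-1)}_r$, so its image under $\phi$ is abelian. Among these copies, $\phi(\mu_i)$ is nontrivial exactly when $m(i)=m$. Let $K_m$ be the knot obtained from $K$ by replacing $T_s$ with the unknot in every copy with $m(i)\ge m$. By \ref{fact:vanish} and repeated use of \ref{fact:add},
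$$0=\rho(M_K,\phi)=\rho(M_{K_m},\phi')+(S_m-S_{m-1})\,\rho_0(T_s)$$
for some homomorphism $\phi'$. Only $S_{m-1}$ copies of $T_s$ remain in $K_m$, so $c(K_m)\le c_0a+c_1sS_{m-1}$. Now \ref{fact:Cha} gives
$$s\,(S_m-S_{m-1})\le N(c_0a+c_1sS_{m-1}),$$
that is,
$$S_m\le(1+Nc_1)S_{m-1}+\frac{Nc_0a}{s}.$$
Applying this for $m=1,\dots,n$, we obtain
$$a=S_n\le n(1+Nc_1)^n\,\frac{Nc_0a}{s}<a,$$
which is a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm:equiv}, which we restate in the language of Section~\ref{sect:filtration}.

\begin{repequiv}
For any satellite operator $P$ and any $n\ge1$, the following are equivalent:
\begin{enumerate}[font=\upshape]
\item $P$ is not constant modulo $\R_n$;
\item $P$ is $n$-essential;
\item for all sufficiently large $s$, the knot $P(T_s)\#-P(U)$ has infinite order in $\C/\R_n$.
\end{enumerate}
\end{repequiv}

\begin{proof}
Proposition~\ref{prop:constant} shows that (1) implies (2), and Proposition~\ref{prop:order} shows that (2) implies (3). It is immediate that (3) implies (1).
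\end{proof}

\section{Iterated doubling operators: The proof of Theorem~\ref{thm:main}}\label{sect:rank}

If $P$ and $D=C_\alpha$ are satellite operators, then so is $P\circ D$. It is given by the knot $P(C)$ and the axis $\alpha\subseteq X_C\subseteq X_{P(C)}$.

\begin{proposition}\label{prop:compose}
Let $P$ be $n$-essential, and let $D=C_\alpha$ be an operator of winding number zero with $\Bl_C(\alpha,\alpha)\ne0$. Then $P\circ D$ is $(n+1)$-essential.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:constant}, it suffices to show that $\alpha\notin\pi^{(n+1)}_r$ whenever $\pi$ is the group of a weak $(n+1)$-solution $W$ for a knot $P(C)\#K'$. Since $W$ is also a weak $n$-solution and $P$ is $n$-essential, $\mu_C\notin\pi^{(n)}_r$. Let $j\le n$ be the least integer with $\mu_C\notin\pi^{(j)}_r$. By Corollary~\ref{cor:Bl}, the curve $\alpha$ does not lie in $\pi^{(j+1)}_r$, and this group contains $\pi^{(n+1)}_r$.
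\end{proof}

\begin{repmain}
Let $P$ be any satellite operator. If the map $\C\to\C/\R_\omega$ induced by $P$ is not constant, then its image generates a subgroup of infinite rank. In particular, $P$ has infinite rank on both the smooth and the topological concordance groups. The same holds for the restriction of $P$ to $\F_k$, for every $k$.
\end{repmain}

\begin{proof}
By hypothesis $P$ is not constant modulo $\R_n$ for some $n\ge1$, so it is $n$-essential. Let $C$ be the stevedore knot. It is slice, and its rational Alexander module is nonzero and cyclic. Choose a nullhomologous curve $\alpha\subseteq X_C$ which represents a generator. After crossing changes of $\alpha$ with itself, we may assume that it is unknotted in $S^3$. Then $D=C_\alpha$ satisfies the hypotheses of Proposition~\ref{prop:compose}.

By induction, $P\circ D^k$ is $(n+k)$-essential for every $k\ge0$. The knot $D^k(U)$ is slice, so $P(D^k(U))$ is concordant to $P(U)$. By Proposition~\ref{prop:order} there is an even integer $s_k$ such that
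$$x_k=P(J_k)\#-P(U),\qquad\text{where }J_k=D^k(T_{s_k}),$$
has infinite order in $\C/\R_{n+k}$.

On the other hand, $x_k\in\R_k$. To see this, note that $\alpha$ lies in the commutator subgroup of the exterior of a slice disk for $C$. So Proposition~\ref{prop:glue} with $j=1$ gives $D(\R_i)\subseteq\R_{i+1}$ for all $i$, and hence $J_k\in\R_k$. Now apply Proposition~\ref{prop:glue} with $j=0$ to the exterior of a slice disk for $P(U)\#-P(U)$.

We claim that $x_0,x_n,x_{2n},\dots$ are linearly independent in $\C/\R_\omega$. Suppose that a finite sum $\sum_ia_ix_{in}$ lies in $\R_\omega$, and let $i$ be least with $a_i\ne0$. All later terms lie in $\R_{(i+1)n}$, so $a_ix_{in}\in\R_{n+in}$. This contradicts the fact that $x_{in}$ has infinite order modulo $\R_{n+in}$.

The knots $x_k$ lie in the subgroup generated by the image of $P$. The smooth concordance group maps to $\C$, so they are smoothly independent as well. Finally, $T_{s_k}$ has Arf invariant zero because $s_k$ is even. Thus $J_k$ is $k$-solvable in the usual sense \cite[Proposition 6.1]{DHP}, and discarding finitely many $x_{in}$ proves the last assertion.
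\end{proof}

\section{Genus one fibered patterns: The proof of Theorem~\ref{thm:fibered}}\label{sect:fibered}

Throughout this section $R$ is a trefoil or the figure-eight knot. Its exterior fibers over the circle with fiber a punctured torus $\Sigma$. The commutator subgroup of $\pi_1(X_R)$ is the free group $F=\pi_1(\Sigma)$. Choose generators $x,y$ of $F$ such that $\lambda=[x,y]$ is the longitude. Let $W$ be a weak $n$-solution for a knot $R\#K'$, with $n\ge3$, and put $\pi=\pi_1(W)$. Let $F_j\subseteq F$ be the preimage of $\pi^{(j)}_r$.

We will show that these subgroups shrink at least as fast as the derived series of $F$, once the first steps have been taken. Those steps need a separate argument, because the longitude has no self-linking to which we could appeal.

\begin{lemma}\label{lem:longitude}
The longitude $\lambda$ does not lie in $F_3$.
\end{lemma}

\begin{proof}
The Alexander polynomial of $R$ is irreducible over $\Q$. So every nonzero element of $F/[F,F]\cong\Z^2$ generates the rational Alexander module, and has nonzero Blanchfield self-pairing. By Corollary~\ref{cor:Bl} with $j=1$, the group $F/[F,F]$ embeds in the torsion-free abelian group $B=\pi^{(1)}_r/\pi^{(2)}_r$. Hence $x\wedge y$ is nonzero in $H_2(B;\Q)=\bigwedge^2(B\otimes\Q)$. The meridian $t$ acts on $F/[F,F]$ with determinant one, so it fixes $x\wedge y$.

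Let $W_\infty$ be the infinite cyclic cover of $W$. Its fundamental group is $\pi^{(1)}_r$. The five term exact sequence in group homology gives a $t$-equivariant exact sequence
$$H_2(W_\infty;\Q)\to H_2(B;\Q)\to H_0\left(B;H_1(\pi^{(2)}_r;\Q)\right),$$
in which $x\wedge y$ maps to the class of $\lambda^{\pm1}$. Suppose that $\lambda\in\pi^{(3)}_r$. Then this class is zero, so $x\wedge y$ lies in the image $I$ of $H=H_2(W_\infty;\Q)$.

Let $H'\subseteq H$ be the $\Q[t^{\pm1}]$-submodule spanned by the lifts of the $A_i$ and $B_i$. The kernel of $H\to H_2(W;\Q)$ is $(t-1)H$, and $H'$ maps onto $H_2(W;\Q)$. Thus $H=H'+(t-1)H$. The groups of the $A_i$ and $B_i$ map trivially to $B$, so $H'$ maps to zero in $H_2(B;\Q)$. It follows that $I=(t-1)I$. A surjective endomorphism of a finitely generated $\Q[t^{\pm1}]$-module is injective, so $t$ fixes no nonzero element of $I$. This is a contradiction.
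\end{proof}

\begin{lemma}\label{lem:step}
If $3\le j\le n$, then $F_{j+1}\subseteq[F_j,F_j]$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sect:Bl}, with $\Gamma=\pi/\pi^{(j)}_r$. Let $\overline F=F/F_j\subseteq\Gamma$, let $\mathbb K$ be the skew field of fractions of $\Q\overline F$, and let $\overline\Sigma$ be the $\overline F$-cover of $\Sigma$. The image of $\pi_1(X_R)$ in $\Gamma$ is $\overline F\rtimes\langle t\rangle$. So the preimage of $X_R$ in $\widetilde M$ has a component $\overline\Sigma\times\mathbb R$. The group $\overline F$ acts on its first factor, and $t$ carries $\overline\Sigma\times\{0\}$ to $\overline\Sigma\times\{1\}$.

By Lemma~\ref{lem:longitude}, $\lambda$ is nontrivial in $\overline F$. Therefore $H_0(\Sigma;\mathbb K)=0$ and $H_*(\bdry\Sigma;\mathbb K)=0$. As $\chi(\Sigma)=-1$, the space $H_1(\Sigma;\mathbb K)$ has dimension one, and by duality its intersection form is nonsingular. Also $H_1(\overline\Sigma;\Z)=F_j/[F_j,F_j]$ embeds in $H_1(\Sigma;\mathbb K)$, because it is a submodule of the free module of 1-chains of a spine.

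Let $\gamma$ be a loop in $\Sigma$ which lies in $F_j$ but not in $[F_j,F_j]$, and lift it to $\overline\Sigma\times\{0\}$. It spans $H_1(\Sigma;\mathbb K)$, so its equivariant self-intersection $q\in\Q\overline F$ in $\overline\Sigma$ is nonzero. The projection of $t\gamma$ to $\overline\Sigma$ also spans $H_1(\Sigma;\mathbb K)$. Hence there are nonzero $u,v\in\Q\overline F$ such that $ut\gamma$ is homologous in $\overline\Sigma\times\{1\}$ to the copy of $v\gamma$ at that level. Adding such a homology to $v\gamma\times[0,1]$, we obtain a chain $b$ in $\overline\Sigma\times[0,1]$ with
$$\bdry b=(ut-v)\gamma.$$
Let $\gamma'$ be the copy of $\gamma$ in $\overline\Sigma\times\{1/2\}$. Only the translates of $\gamma'$ by elements of $\overline F$ can meet $b$, and
$$b\cdot\gamma'=\pm vq,$$
which is a nonzero element of $\Q\overline F$.

Suppose that $\gamma\in F_{j+1}$. Then Proposition~\ref{prop:integral} gives $vq=(ut-v)w$ for some $w\in\Q\Gamma$, and $w\ne0$. Grade $\Q\Gamma$ by the abelianization $\Gamma\to\Z$. Since $\Q\Gamma$ is a domain, $(ut-v)w$ has nonzero terms in at least two degrees. But $vq$ is homogeneous of degree zero. Thus $\gamma\notin F_{j+1}$.
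\end{proof}

\begin{repfibered}
Let $P=R_\eta$, where $R$ is a trefoil or the figure-eight knot. If $\eta$ is nullhomotopic in the exterior of $R$, then $P$ is constant on $\C$. Otherwise $P$ has infinite rank.
\end{repfibered}

\begin{proof}
By \cite[Theorem 1.5]{CFT}, a satellite operation on a slice knot yields a topologically slice knot, for every companion, provided that the axis is nullhomotopic in the exterior of a slice disk. If $\eta$ is nullhomotopic in $X_R$, then this applies to $R\#-R$. So $P(K)\#-R$ is topologically slice for every $K$.

Suppose that $\eta$ is not nullhomotopic. If the winding number is nonzero, then $\eta$ is nonzero in the first homology of every weak solution, and $P$ is $1$-essential. Otherwise $\eta$ represents a nontrivial element of $F$. The derived series of a free group has trivial intersection, so $\eta\notin F^{(n-3)}$ for some $n\ge3$. For any weak $n$-solution $W$ for a knot $R\#K'$, Lemma~\ref{lem:step} gives $F_n\subseteq F^{(n-3)}$. Thus $\eta\notin\pi_1(W)^{(n)}_r$, and $P$ is $n$-essential. In both cases Theorems~\ref{thm:equiv} and~\ref{thm:main} show that $P$ has infinite rank.
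\end{proof}

\end{document}
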